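\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\bar{\QQ}}
\newcommand{\hhat}{\hat h}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
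\newcommand{\mult}{\operatorname{mult}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Counting points of small canonical height]
{Counting points of small canonical height and small arithmetic degree
for endomorphisms of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to X$ be a surjective endomorphism of a normal projective
variety over $\Qbar$ with dynamical degree $\delta>1$. Shibata and
Matsuzawa--Meng--Shibata--Zhang conjectured that rational points of
canonical height zero, and points of bounded degree with arithmetic
degree less than $\delta$, are not Zariski dense. For every $X$ and $f$
we prove these statements up to a power of the logarithmic height: such
points of height at most $B$ lie on a proper closed subset of degree at
most $B^\kappa$ with $O(B^{\dim X})$ connected components. The
conjectures themselves, which ask for bounded degree, remain open. Our
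theorem also covers totally $p$-adic points of canonical height at most
$B^{-\kappa}$, and so yields a Bombieri--Zannier theorem for
endomorphisms with no polarization. The main new ingredient is a
polynomial estimate for multipoint Seshadri constants near a nef class
that need not be big.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\PP^M$ be a normal projective variety of dimension $d$ over
$\Qbar$, with hyperplane class $H$ and absolute logarithmic Weil height
$h$, and let $f:X\to X$ be a surjective morphism. There are a real number
$\delta$, the \emph{dynamical degree} of $f$, and an integer $\ell\ge0$
such that
\begin{equation}\label{eqn:degree}
  (f^n)^*H\cdot H^{d-1}\asymp n^\ell\delta^n.
\end{equation}
We assume throughout that $\delta>1$. The growth of the height along the
orbit of $x\in X(\Qbar)$ is measured by the \emph{arithmetic degree} and
the \emph{canonical height},
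\[
  \alpha_f(x)=\lim_{n\to\infty}\bigl(1+h(f^n(x))\bigr)^{1/n},
  \qquad
  \hhat_f(x)=\limsup_{n\to\infty}\frac{h(f^n(x))}{n^\ell\delta^n}.
\]
The first limit exists by a theorem of Kawaguchi and
Silverman~\cite{KS}. The second quantity was introduced by
Silverman~\cite{Sil} and studied for morphisms by Shibata~\cite{Shi}.
Clearly $\alpha_f(x)<\delta$ implies $\hhat_f(x)=0$. Points with either
property are expected to be rare.\footnote{Shibata takes $X$ smooth and
uses the lower limit in place of the upper limit. The two limits vanish
at the same points; see Proposition~\ref{prop:D}(d).}

\begin{conjecture}\label{conj:main}
\leavevmode
\begin{itemize}
\item[\upshape(a)] \textup{(Shibata \cite{Shi})} For every number field
$K$, the points $x\in X(K)$ with $\hhat_f(x)=0$ are not Zariski dense.
\item[\upshape(b)] \textup{(Matsuzawa--Meng--Shibata--Zhang \cite{MMSZ})}
For every $e\ge1$, the points with $[\QQ(x):\QQ]\le e$ and
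$\alpha_f(x)<\delta$ are not Zariski dense.
\end{itemize}
\end{conjecture}

If $f$ is polarized, both parts follow from Northcott's theorem. In
general $\hhat_f$ is governed by a divisor class that is nef but need not
be big, and then Northcott's theorem does not apply. The points of
bounded degree and height at most $B$ can be exponentially many, so
interpolation only puts them on a hypersurface of degree exponential in
$B$. Conjecture~\ref{conj:main} says that for the exceptional points,
bounded degree is enough. We prove that polynomial degree is enough.

Call an irreducible subvariety $Z\subset X$ \emph{slow} if it is a point,
or if
\[
  (f^n)^*H\cdot H^{\dim Z-1}\cdot Z=o(n^\ell\delta^n).
\]
A closed set is slow if all of its irreducible components are, and its
\emph{degree} is the sum of their degrees. By~\eqref{eqn:degree}, a slow
closed set is a proper subset of $X$. For a finite Galois extension
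$L/\QQ_p$, let $\QQ^L$ be the field of algebraic numbers all of whose
conjugates in $\Qbar_p$ lie in $L$. Since $\QQ_p$ has finitely many
extensions of each degree, all algebraic numbers of degree at most $e$
lie in a single field $\QQ^L$.

\begin{theorem}\label{thm:main}
There is a constant $\kappa>0$ with the following property. For all but
finitely many primes $p$ and every finite Galois extension $L/\QQ_p$,
there is a constant $C$ such that for all $B\ge C$, the set
\[
  \bigl\{x\in X(\QQ^L): h(x)\le B,\ \hhat_f(x)\le B^{-\kappa}\bigr\}
\]
is contained in a slow closed set of degree at most $B^\kappa$ having at
most $CB^d$ connected components.
\end{theorem}

\begin{corollary}\label{cor:main}
\leavevmode
\begin{itemize}
\item[\upshape(a)] Fix $e\ge1$. For all large $B$, the points satisfying
\[
  [\QQ(x):\QQ]\le e,\qquad h(x)\le B,\qquad \hhat_f(x)=0
\]
lie on a hypersurface of degree at most $B^\kappa$ that does not contain
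$X$, and all but $O(B^d)$ of them lie on slow curves. The same holds with
$\alpha_f(x)<\delta$ in place of $\hhat_f(x)=0$.
\item[\upshape(b)] Let $p$ and $L$ be as in Theorem~$\ref{thm:main}$. For
every $B$ there is an $\epsilon>0$ such that the points $x\in X(\QQ^L)$
with $h(x)\le B$ and $\hhat_f(x)\le\epsilon$ are not Zariski dense.
\end{itemize}
\end{corollary}

Away from the slow curves, the count is controlled mainly by the height
attached to the canonical class.

\begin{theorem}\label{thm:canonical}
Assume that $X$ is smooth, and let $h_{K_X}$ be a Weil height for $K_X$.
For all but finitely many $p$ and every finite Galois extension
$L/\QQ_p$, there is a constant $C$ such that for all $B,B'\ge2$, at most
$C(B'+\log B)^d$ points $x\in X(\QQ^L)$ lie on no slow curve and satisfy
\[
  \hhat_f(x)=0,\qquad h(x)\le B,\qquad h_{K_X}(x)\le B'.
\]
In particular, if $K_X$ is torsion, then the count is
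$O\bigl((\log B)^d\bigr)$.
\end{theorem}

Both theorems rest on the following geometric statement, in which no
dynamics appears. Roughly, it says that adding a polynomially large
multiple of a nef class $D$ to a fixed ample class separates jets at $N$
arbitrary points, except along subvarieties on which $D$ is numerically
trivial.

\begin{theorem}\label{thm:seshadri}
Let $Y$ be a smooth projective variety over $\Qbar$, let $A$ be a very
ample class, used to measure degrees, and let $D$ be a nef class that is
a linear combination of divisor classes with real algebraic coefficients.
There is an integer $\kappa_0\ge1$ with the following property. Let
$S\subset Y$ be a set of $N\ge1$ points, let $t\ge1$ be an integer, and
put $T=(2Nt)^{\kappa_0}$. Then there is a closed set $W\supset S$ of
degree at most $T$ such that every integral curve $\Gamma\subset Y$
satisfies
\begin{align*}
  D\cdot\Gamma&=0 &&\text{if $\Gamma\subset W$,}\\
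  t\sum_{y\in S}\mult_y\Gamma&\le(A+TD)\cdot\Gamma
    &&\text{if $\Gamma\not\subset W$.}
\end{align*}
\end{theorem}

Some comments on scope and on earlier work are in order.

\begin{remark}
We do not prove Conjecture~\ref{conj:main}. A single orbit with
$1<\alpha_f(x)<\delta$ has only $O(\log B)$ points of height at most $B$,
and our bounds do not exclude that such an orbit is dense. On the other
hand, the threshold $B^{-\kappa}$ in Theorem~\ref{thm:main} has the right
shape, and the condition $h(x)\le B$ cannot be removed from
Corollary~\ref{cor:main}(b). See Section~\ref{sec:example}.
\end{remark}

\begin{remark}
Cases of Conjecture~\ref{conj:main} are proved in~\cite{MMSZ,Shi} for
varieties whose structure is well understood, such as surfaces, abelian
varieties, hyperk\"ahler varieties and Mori dream spaces. For general
$X$, it is known that algebraic points with $\alpha_f(x)=\delta$ are
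Zariski dense~\cite{MSS,SS}. There are also uniform upper bounds for
height growth, most recently those of Hu and Song~\cite{HS}. These
results do not limit the size of the set where the growth is slow, and we
know of no published bound for that set which applies to every $f$.
\end{remark}

\begin{remark}
If $f$ is polarized, then there are no slow curves and $\hhat_f=h+O(1)$.
Theorem~\ref{thm:main} then says that $X(\QQ^L)$ has only finitely many
points of sufficiently small canonical height. For the Weil height this
is a theorem of Bombieri and Zannier~\cite{BZ}, and for polarized maps it
follows from Yuan's equidistribution theorem~\cite{Yuan}.
Equidistribution requires a class of positive volume, so it does not give
Corollary~\ref{cor:main}(b) in general.
\end{remark}

\begin{remark}
Our arithmetic estimate is a form of the determinant method of
Bombieri--Pila~\cite{BP} and Heath-Brown~\cite{HB}, applied to jets as in
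Bost's slope method~\cite{Bost}. Masser's counting theorem~\cite{Mas} is
the model for bounding the number of small points by a power of a second
height. Ellenberg, Lawrence and Venkatesh~\cite{ELV} also make the
determinant method stronger by increasing the positivity of a line bundle
without increasing heights, in their case by means of \'etale covers.
From~\cite{KS} we use the existence of a polynomial in $f^*$ that
annihilates $H$, and the telescoping argument for Jordan blocks.
\end{remark}

The paper is organized as follows. Section~\ref{sec:notation} fixes
notation and treats linear recurrences with bounded error.
Section~\ref{sec:class} constructs the nef class $D$ that detects slow
subvarieties, and Section~\ref{sec:local} bounds the growth of $f^n$ on
small polydiscs. Theorem~\ref{thm:seshadri} is proved in
Section~\ref{sec:seshadri}. Section~\ref{sec:inequality} contains the
main height inequality, from which Theorems~\ref{thm:main}
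and~\ref{thm:canonical} are deduced in Section~\ref{sec:proofs}.
Section~\ref{sec:example} works out an example.

\section{Definitions and notation}\label{sec:notation}

Varieties and curves are integral and defined over $\Qbar$. Besides
$X,f,H,h,\delta,\ell$, we use the following notation.
\begin{itemize}
\item[$\mu_n$] the number $(n+1)^\ell\delta^n$. Note that
$\mu_{n-j}\le\delta^{-j}\mu_n$ for $0\le j\le n$.
\item[$\CC_v$] the completed algebraic closure of a number field $F$ at a
place $v$, with the absolute value extending the usual one on $\QQ$.
\item[$n_v$] the weight $[F_v:\QQ_v]/[F:\QQ]$.
\item[$\|\cdot\|$] the maximum norm of a vector or matrix.
\item[$c,C$] positive constants, which may change from line to line.
\end{itemize}
We metrize $\Ocal(1)$ on projective space at every place using the
maximum norm. The associated height is the Weil height.

\begin{definition}
A polynomial $P(\tau)=\tau^s-\sum_{i<s}c_i\tau^i\in\ZZ[\tau]$ has
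\emph{type $(\delta,\ell)$} if the largest modulus of a root is $\delta$
and the largest multiplicity of a root of that modulus is $\ell+1$.
\end{definition}

Given such a $P$, let $\Rcal$ be the set of its roots of modulus $\delta$
and multiplicity $\ell+1$. Let $\Lambda$ be the companion matrix, which
sends $(u_0,\dots,u_{s-1})$ to $(u_1,\dots,u_{s-1},\sum c_iu_i)$. The
Jordan form of $\Lambda$ gives matrices $B_\lambda$ with algebraic
entries such that
\begin{equation}\label{eqn:jordan}
  \mu_n^{-1}\Lambda^n
  =\sum_{\lambda\in\Rcal}(\lambda/\delta)^nB_\lambda+o(1).
\end{equation}
Let $\gamma=(\lambda/\delta)_{\lambda\in\Rcal}$, and let $G$ be the
closed subgroup of $(\CC^*)^{\Rcal}$ generated by $\gamma$. Since $G$ is
compact, every tail of the sequence $(\gamma^n)_{n\ge0}$ is dense in $G$.

The first two parts of the next lemma are the telescoping argument
of~\cite{KS}.

\begin{lemma}\label{lem:recurrence}
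Let $P$ have type $(\delta,\ell)$, and let $(u_n)$ be a real sequence
with $|u_i|\le E$ for $i<s$ and
$\bigl|u_{n+s}-\sum c_iu_{n+i}\bigr|\le E$ for all $n\ge0$.
\begin{itemize}
\item[\upshape(a)] $|u_n|\le CE\mu_n$, where $C$ depends only on $P$.
\item[\upshape(b)] There is a linear form $\varphi$ on $\CC^\Rcal$ with
$u_n/\mu_n=\varphi(\gamma^n)+o(1)$.
\item[\upshape(c)] Suppose that $0\le u_{n+1}\le C'(u_n+1)$ for all $n$.
If $\liminf u_n/\mu_n=0$, then $u_n=o(\mu_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
The vectors $U_n=(u_n,\dots,u_{n+s-1})$ satisfy
$U_{n+1}=\Lambda U_n+E_n$ with $\|E_n\|\le E$. Hence
\[
  \mu_n^{-1}U_n=\mu_n^{-1}\Lambda^nU_0
     +\sum_{j=0}^{n-1}\mu_n^{-1}\Lambda^{n-1-j}E_j.
\]
By~\eqref{eqn:jordan}, the $j$th term of the sum has norm at most
$CE\delta^{-j-1}$. This proves~(a). For fixed $j$, that term differs by
$o(1)$ from
$\sum_\lambda(\lambda/\delta)^n\lambda^{-j-1}B_\lambda E_j$, so dominated
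convergence gives
\[
  \mu_n^{-1}U_n=\sum_{\lambda\in\Rcal}(\lambda/\delta)^n
   B_\lambda\Bigl(U_0+\sum_{j\ge0}\lambda^{-j-1}E_j\Bigr)+o(1).
\]
The first coordinate gives~(b).

Under the hypotheses of~(c), passing to limits shows that
$0\le\varphi(\gamma w)\le C'\varphi(w)$ for all $w\in G$, and that
$\varphi(w_0)=0$ for some $w_0\in G$. Then $\varphi$ vanishes at all the
points $\gamma^nw_0$ with $n\ge0$. These are dense in $G$, so $\varphi$
vanishes on $G$.
\end{proof}

\section{The limit divisor class}\label{sec:class}

\begin{lemma}\label{lem:P}
The estimate~\eqref{eqn:degree} holds for suitable $\delta$ and $\ell$.
If $\delta>1$, then there is a polynomial
$P(\tau)=\tau^s-\sum c_i\tau^i$ of type $(\delta,\ell)$ such that
\begin{equation}\label{eqn:relation}
  (f^s)^*H\sim\sum_{i=0}^{s-1}c_i\,(f^i)^*H.
\end{equation}
\end{lemma}

\begin{proof}
We follow the construction of an annihilating polynomial in~\cite{KS},
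keeping track of its roots. Let $Q\in\ZZ[\tau]$ be the monic polynomial
of least degree such that $Q(f^*)H$ is numerically trivial, and define
$(\delta,\ell)$ to be its type. By the Jordan form, the norm of
$(f^n)^*H$ in $\NS(X)_\RR$ is comparable to $n^\ell\delta^n$. The norm of
a nef class is comparable to its intersection number with $H^{d-1}$,
which gives~\eqref{eqn:degree}.

The torsion subgroup of $\NS(X)$ is finite, so there is a polynomial
$Q'=\tau^a(\tau^b-1)$ with $b\ge1$ and $(Q'Q)(f^*)H\in\Pic^0(X)$. As $X$
is normal, $\Pic^0(X)$ is an abelian variety. It is annihilated by
$Q''(f^*)$, where $Q''$ is the characteristic polynomial of its
endomorphism $f^*$. Put $P=Q''Q'Q$. To see that $P$ has type
$(\delta,\ell)$, it suffices to check the known fact that every root
$\lambda$ of $Q''$ satisfies $|\lambda|^2\le\delta$.

After possibly conjugating $\lambda$, there is a nonzero holomorphic
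$1$-form $\eta$, pulled back from the Albanese variety of $X$, with
$f^*\eta=\lambda\eta$. The semipositive form $i\eta\wedge\bar\eta$ is
bounded by a multiple of the Fubini--Study form $\omega_{\mathrm{FS}}$.
Therefore
\[
  0<|\lambda|^{2n}\int_X i\eta\wedge\bar\eta\wedge
     \omega_{\mathrm{FS}}^{d-1}
  \le C\,(f^n)^*H\cdot H^{d-1},
\]
and we let $n\to\infty$.
\end{proof}

From now on $P$ is this polynomial. We fix an infinite set $\Ncal$ of
positive integers along which $\gamma^n\to1$.

\begin{proposition}\label{prop:D}
\leavevmode
\begin{itemize}
\item[\upshape(a)] The limit $D=\lim_{n\in\Ncal}\mu_n^{-1}(f^n)^*H$
exists in $\NS(X)_\RR$ and is nef.
\item[\upshape(b)] $D$ is a linear combination of divisor classes with
real algebraic coefficients.
\item[\upshape(c)] A closed set is slow if and only if $D\cdot\Gamma=0$
for every curve $\Gamma$ that it contains.
\item[\upshape(d)] $\hhat_f(x)$ is finite, and it vanishes if
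$\liminf h(f^n(x))/\mu_n=0$.
\end{itemize}
\end{proposition}

\begin{proof}
By~\eqref{eqn:relation}, the class $(f^n)^*H$ is the combination of
$H,\dots,(f^{s-1})^*H$ whose coefficients form the first row of
$\Lambda^n$. So (a) and (b) follow from~\eqref{eqn:jordan}.

Let $Z$ be a subvariety of dimension $j\ge1$, and choose $C'$ such that
$C'H-f^*H$ is ample. Lemma~\ref{lem:recurrence}(c) applies to
$u_n=(f^n)^*H\cdot H^{j-1}\cdot Z$, and shows that $Z$ is slow if and
only if $D\cdot H^{j-1}\cdot Z=0$. Every curve in $Z$ is a component of a
proper intersection of $Z$ with $j-1$ hypersurfaces. Since $D$ is nef,
this proves~(c).

Finally, \eqref{eqn:relation} and the height machine show that
$u_n=h(f^n(x))$ satisfies the hypotheses of Lemma~\ref{lem:recurrence},
including the inequality $0\le u_{n+1}\le C'(u_n+1)$. This gives~(d).
\end{proof}

\section{Growth of iterates on small polydiscs}\label{sec:local}

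In this section we fix a place $v$ of a number field over which the
varieties and maps in question are defined, and an integer $g\ge1$. Let
$\DD\subset\CC_v^g$ be the open unit polydisc. For finite $v$,
``analytic'' means rigid analytic. In all cases an analytic function on
$\DD$ is a convergent power series $\phi$. Its coefficients are bounded
by $\sup|\phi|$ (Cauchy's inequality), and
$|\phi(z)-\phi(0)|\le2\|z\|\sup|\phi|$ (Schwarz's lemma).

\begin{definition}
Let $V\subset\PP^m$ be a projective variety and let $\psi:\DD\to V$ be
analytic. A \emph{lift} of $\psi$ is a tuple $\Phi$ of $m+1$ analytic
functions with no common zero that gives homogeneous coordinates for
$\psi$. Its \emph{oscillation} is
\[
  \osc\Phi=\sup_{z\in\DD}\bigl|\log\|\Phi(z)\|-\log\|\Phi(0)\|\bigr|.
\]
We call $\psi$ \emph{small} if it has a lift with $\osc\Phi\le1$.
\end{definition}

\begin{lemma}\label{lem:small}
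Let $\pi:V\to V'$ be a morphism of embedded projective varieties. If
$\rho\in\CC_v^*$ has sufficiently small absolute value, then for every
small $\psi:\DD\to V$, the map $z\mapsto\pi(\psi(\rho z))$ is small.
\end{lemma}

\begin{proof}
There are finitely many tuples $\Pi$ of forms, with no zero on $V$ common
to all the tuples, each of which represents $\pi$ wherever it is nonzero.
By the Nullstellensatz, $\max_\Pi\|\Pi(\xi)\|\ge c$ for every $\xi$ of
norm $1$ in the cone over $V$.

Take a lift $\Phi$ of $\psi$ with $\|\Phi(0)\|=1$ and $\osc\Phi\le1$, and
choose $\Pi$ with $\|\Pi(\Phi(0))\|\ge c$. We have
$\|\Pi\circ\Phi\|\le C$ on $\DD$. If $2C|\rho|\le c/2$, then Schwarz's
lemma gives
\[
  \bigl\|\Pi(\Phi(\rho z))-\Pi(\Phi(0))\bigr\|
   \le\tfrac12\bigl\|\Pi(\Phi(0))\bigr\|.
\]
Thus $\Pi(\Phi(\rho z))$ is a lift of oscillation at most $\log2$.
\end{proof}

The following estimate plays the role of the H\"older continuity of Green
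functions; compare~\cite{KSGreen} for morphisms of projective space.

\begin{proposition}\label{prop:local}
Let $\rho$, with $|\rho|<1$, be as in Lemma~$\ref{lem:small}$ for the map
$f$. There is a constant $C$ such that for every small $\psi:\DD\to X$
and all $0\le j\le n$, the map $z\mapsto f^n(\psi(\rho^{j+s}z))$ has a
lift of oscillation at most $C\delta^{-j}\mu_n$.
\end{proposition}

\begin{proof}
First let $j=0$, and write $\psi_n(z)=f^n(\psi(\rho^sz))$. By
Lemma~\ref{lem:small}, the maps $\psi_0,\dots,\psi_{s-1}$ have lifts
$\Phi_0,\dots,\Phi_{s-1}$ of oscillation at most $1$.

A lift of $\psi_n$ is the same thing as a nowhere vanishing section of
$\psi_n^*\Ocal(-1)$. By~\eqref{eqn:relation} there is an isomorphism
\[
  \bigotimes_{i=0}^{s-1}\bigl((f^i)^*\Ocal(-1)\bigr)^{\otimes c_i}
  \longrightarrow(f^s)^*\Ocal(-1).
\]
Since $X$ is projective, the logarithm of its norm is bounded on
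$X(\CC_v)$; see \cite[Theorem~2.2.11]{BG}. Pull this isomorphism back by
$\psi_n$, and define $\Phi_{n+s}$ inductively to be the image of
$\bigotimes\Phi_{n+i}^{\otimes c_i}$. Then for each $z$, the numbers
\[
  u_n=\log\|\Phi_n(z)\|-\log\|\Phi_n(0)\|
\]
satisfy the hypotheses of Lemma~\ref{lem:recurrence}, with $E$
independent of $z$ and $\psi$. Hence $\osc\Phi_n\le C\mu_n$.

For general $j$, the map $z\mapsto f^j(\psi(\rho^jz))$ is small. Apply the
case just proved to this map, with $n-j$ in place of $n$, and use
$\mu_{n-j}\le\delta^{-j}\mu_n$.
\end{proof}

\section{Seshadri constants near a nef class}\label{sec:seshadri}

In this section we prove Theorem~\ref{thm:seshadri}. Thus $Y$, $A$ and
$D$ are as in that theorem, $g=\dim Y\ge1$, and constants depend only on
these data. We call a closed set \emph{null} if $D\cdot\Gamma=0$ for
every curve $\Gamma$ in it. As in the proof of Proposition~\ref{prop:D},
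a subvariety $Z$ of dimension $j\ge1$ is null if and only if
$D\cdot A^{j-1}\cdot Z=0$.

The number $D\cdot\Gamma$ is a combination of fixed algebraic numbers
with integer coefficients of size $O(\deg\Gamma)$. So Liouville's
inequality gives a $\theta\ge0$ such that for every curve $\Gamma$,
\begin{equation}\label{eqn:liouville}
  D\cdot\Gamma=0\qquad\text{or}\qquad
  D\cdot\Gamma\ge c\,(\deg\Gamma)^{-\theta}.
\end{equation}

Translate a closed fundamental parallelotope for the lattice of divisor
classes by a large multiple of $A$. In this way we obtain an integer
$a_*\ge1$ and, for each real $u\ge0$, a line bundle $\Mcal_u$ such that
the three classes
\begin{equation}\label{eqn:rounding}
  \Mcal_u-uD,\qquad \Mcal_u-uD-K_Y,\qquad uD+a_*A-\Mcal_u
\end{equation}
are ample. The next lemma is a vanishing argument in the manner of
Bertram--Ein--Lazarsfeld~\cite{BEL}. The important point is that the
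twist by $A$ does not depend on $u$.

\begin{lemma}\label{lem:restriction}
Let $Z\subset Y$ be a subvariety of degree at most an integer $\Delta$
that is not null, and let $\Mcal=\Mcal_u+g\Delta A$. Then the restriction
map $H^0(Y,\Mcal)\to H^0(Z,\Mcal)$ has rank at least
$cu\Delta^{-\theta}-\Delta^2$.
\end{lemma}

\begin{proof}
By Bertini's theorem, a general one-dimensional linear section of $Z$ is
an integral curve $\Gamma$. It has degree at most $\Delta$ and satisfies
$D\cdot\Gamma>0$. Its arithmetic genus is at most $\Delta^2$, so
Riemann--Roch, \eqref{eqn:rounding} and~\eqref{eqn:liouville} give
\[
  h^0(\Gamma,\Mcal)\ge uD\cdot\Gamma-\Delta^2
   \ge cu\Delta^{-\theta}-\Delta^2.
\]
It remains to show that $H^1(Y,\Mcal\otimes\Ical_\Gamma)=0$, and for this
we may assume $g\ge2$.

Let $\mathfrak a\subset\Ocal_Y$ be the ideal generated by the forms of
degree $\Delta$ that vanish on $\Gamma$. Using cones over $\Gamma$, one
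sees that the zero set of $\mathfrak a$ is $\Gamma$, and that
$\mathfrak a=\Ical_\Gamma$ at the smooth points of $\Gamma$. Since
$\Gamma$ has codimension $g-1$, the multiplier ideal
$\Jcal=\Jcal(\mathfrak a^{g-1})$ equals $\Ical_\Gamma$ away from the
singular points of $\Gamma$. Thus $\Jcal\subset\Ical_\Gamma$, and the
quotient has finite support.

The sheaf $\mathfrak a\otimes\Ocal(\Delta A)$ is globally generated, and
$\Mcal-K_Y-(g-1)\Delta A$ is ample. Under these two conditions Nadel's
vanishing theorem \cite[Corollary~9.4.15]{Laz} gives
$H^1(Y,\Mcal\otimes\Jcal)=0$. This group surjects onto
$H^1(Y,\Mcal\otimes\Ical_\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:seshadri}$]
We construct closed sets $Y=W_0\supset W_1\supset\cdots$ containing $S$
such that the components of $W_i$ that are not null have dimension at
most $g-i$. We stop as soon as $W_i$ is null and call the last set $W$.
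Points are null, so there are at most $g$ steps.

Suppose that $W_i$ is not null. Put
\[
  \Delta_i=\deg W_i,\qquad a_i=a_*+g\Delta_i,
\]
and, with $c$ as in Lemma~\ref{lem:restriction}, define $u_i$ by
\[
  cu_i\Delta_i^{-\theta}-\Delta_i^2=N(ta_i)^g+1.
\]
The sections of $\Mcal_{u_i}+g\Delta_iA$ that vanish to order at least
$ta_i$ at every point of $S$ form a subspace of codimension at most
$N(ta_i)^g$. By Lemma~\ref{lem:restriction}, this subspace has nonzero
restriction to each component of $W_i$ that is not null. A general member
$\sigma_i$ of the subspace therefore vanishes identically on none of
those components. We set
\[
  W_{i+1}=W_i\cap\{\sigma_i=0\}.
\]
Subvarieties of null sets are null, so $W_{i+1}$ has the required
property.

By~\eqref{eqn:rounding} and B\'ezout's theorem,
$\Delta_{i+1}\le(Cu_i+a_i)\Delta_i$. Hence $u_i$ and $\Delta_{i+1}$ are
at most $(2Nt\Delta_i)^C$. As the number of steps is bounded, there is an
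integer $\kappa_0$ such that all of the $u_i$ and $\Delta_i$ are at most
$T=(2Nt)^{\kappa_0}$.

Now let $\Gamma\not\subset W$ be a curve. Some $\sigma_i$ is not
identically zero on $\Gamma$, and so
\[
  ta_i\sum_{y\in S}\mult_y\Gamma
  \le(\Mcal_{u_i}+g\Delta_iA)\cdot\Gamma
  \le(u_iD+a_iA)\cdot\Gamma.
\]
Dividing by $a_i$ completes the proof.
\end{proof}

\section{A height inequality for finite sets of points}
\label{sec:inequality}

Let $Y\subset\PP^{M'}$ be a smooth projective variety of dimension
$g\ge1$, with hyperplane class $A$, Weil height $h_A$ and canonical
bundle $\omega$. Let $\pi:Y\to X$ be a morphism, and let $D$ be the class
from Proposition~\ref{prop:D}.

Choose a number field $K$ over which $X$, $f$, $Y$ and $\pi$ are defined.
Choose a finite set $S_0$ of places of $\QQ$, including $\infty$, such
that away from $S_0$ the closure of $Y$ in projective space over
$\Ocal_K$ is smooth, and $f$ and $\pi$ extend to the closures of $X$ and
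$Y$. Away from $S_0$ we metrize $\omega$ using this smooth model. At the
places above $S_0$ we use the metric obtained by writing $\omega$ as a
difference of two very ample bundles. Let $h_\omega$ be the resulting
Weil height.

\begin{theorem}\label{thm:inequality}
Let $p\notin S_0$, and let $L/\QQ_p$ be a finite Galois extension with
$K\subset\QQ^L$. There are constants $c,C>0$ with the following property.
Let $y_1,\dots,y_N\in Y(\QQ^L)$ be distinct, let $t\ge1$ be an integer,
let $T\ge2$, and suppose that
\begin{equation}\label{eqn:seshadri}
  t\sum_{i=1}^N\mult_{y_i}\Gamma\le(A+T\pi^*D)\cdot\Gamma
  \quad\text{for every curve $\Gamma\subset Y$.}
\end{equation}
Then
\[
  \frac1N\sum_{i=1}^N\left(
    \frac{2h_A(y_i)+T\hhat_f(\pi(y_i))}{t}+\frac{h_\omega(y_i)}{g+1}
  \right)\ge cN^{1/g}-C\log T.
\]
\end{theorem}

We need local coordinates of uniform size. A \emph{chart at $y$} is an
analytic map $\psi:\DD\to Y$ with $\psi(0)=y$ that is a local isomorphism
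at $0$. It determines a generator $dz=dz_1\wedge\dots\wedge dz_g$ of the
fiber $\omega_y$.

\begin{lemma}\label{lem:chart}
Let $v$ lie above $S_0$. There is a constant $C$ such that every
$y\in Y(\CC_v)$ has a small chart with $\|dz\|_v\le C$.
\end{lemma}

\begin{proof}
Work in a standard affine patch in which the coordinates of $y$ have
absolute value at most $1$, and fix equations generating the ideal of $Y$
there. By smoothness and the Nullstellensatz, some Jacobian minor of size
$M'-g$ has absolute value at least $c$ at $y$. The implicit function
theorem then writes $Y$ near $y$ as a graph over a polydisc in $g$ of the
coordinates. The radius of the polydisc can be taken independent of $y$,
and so small that the graph stays within distance $1/2$ of $y$. Rescale
this polydisc to $\DD$. The chart is small, and the wedge of $g$
coordinate differentials has bounded norm on the bounded part of the
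patch under consideration.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:inequality}$]
All constants below are independent of the points $y_i$ and of
$N,t,T,n,m$.

\medskip\noindent\emph{Step 1: A nonzero determinant.}
Choose positive rational numbers $b_n$ with $b_n\mu_n\to T$, and put
\[
  \Lcal_n=2A+b_n(f^n\circ\pi)^*H.
\]
Along $\Ncal$, the class $A_n=\Lcal_n-(A+T\pi^*D)$ tends to $A$. Let
$j=\lceil\log T/\log\delta\rceil$, and fix $n\in\Ncal$ so large that
$A_n$ is ample, $b_n\mu_n\le2T$ and $n\ge j$.

Let $\beta:\tilde Y\to Y$ be the blowup of $y_1,\dots,y_N$, with
exceptional divisor $E$. By~\eqref{eqn:seshadri}, the class
$\beta^*(A+T\pi^*D)-tE$ is nef. For small $\epsilon>0$ the class
$\beta^*A_n-\epsilon tE$ is ample. Hence
\begin{align*}
  \beta^*\Lcal_n-tE
  &=(1-\epsilon)\bigl(\beta^*(A+T\pi^*D)-tE\bigr)\\
  &\qquad+\epsilon\beta^*(A+T\pi^*D)+(\beta^*A_n-\epsilon tE)
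\end{align*}
is ample. Let $m$ be large and divisible, and put $\Lcal=m\Lcal_n$ and
$k=tm$. Serre vanishing on $\tilde Y$ shows that
\begin{equation}\label{eqn:jets}
  H^0(Y,\Lcal)\longrightarrow
  \bigoplus_{i=1}^N\Lcal\otimes\Ocal_Y/\mathfrak m_{y_i}^k
\end{equation}
is surjective.

The map $y\mapsto\bigl(y,f^n(\pi(y))\bigr)$ embeds $Y$ in
$\PP^{M'}\times\PP^M$, and $\Lcal$ is the restriction of
$\Ocal(2m,b_nm)$. So for large $m$, the space $H^0(Y,\Lcal)$ is spanned
by monomials of bidegree $(2m,b_nm)$. We give $\Lcal$ the induced
metrics, so that
\[
  h_\Lcal(y)=2m\,h_A(y)+b_nm\,h\bigl(f^n(\pi(y))\bigr).
\]
Put
\[
  r=\binom{k+g-1}{g},\qquad R=Nr,\qquad
  w=\frac1g\sum_{|\alpha|<k}|\alpha|=\frac{(k-1)r}{g+1},
\]
where $\alpha$ runs over multi-indices in $\ZZ_{\ge0}^g$. Choose
monomials $\sigma_1,\dots,\sigma_R$ that map to a basis
in~\eqref{eqn:jets}. The graded pieces of $\Ocal_Y/\mathfrak m_y^k$ are
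symmetric powers of the cotangent space, so its determinant is
canonically $\omega_y^{\otimes w}$. The wedge of our basis is thus a
nonzero element
\[
  \Theta\in\bigotimes_{i=1}^N
    \Lcal_{y_i}^{\otimes r}\otimes\omega_{y_i}^{\otimes w}.
\]
It is defined over the number field $F=K(y_1,\dots,y_N)\subset\QQ^L$.
Summing over the places of $F$ gives
\begin{equation}\label{eqn:product}
  \sum_{i=1}^N\bigl(r\,h_\Lcal(y_i)+w\,h_\omega(y_i)\bigr)
  =-\sum_vn_v\log\|\Theta\|_v.
\end{equation}

To compute $\|\Theta\|_v$, take any chart $\psi_i$ at $y_i$, together
with lifts $\Xi_i$ of $\psi_i$ and $\Phi_i$ of $f^n\circ\pi\circ\psi_i$
that have norm $1$ at the origin. Let $\mathsf M$ be the $R\times R$
matrix whose entry in row $(i,\alpha)$, with $|\alpha|<k$, and column $l$
is the coefficient of $z^\alpha$ in $\sigma_l(\Xi_i,\Phi_i)$. Then
\begin{equation}\label{eqn:norm}
  \|\Theta\|_v=|\det\mathsf M|_v\prod_{i=1}^N\|dz^{(i)}\|_v^{\,w},
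\end{equation}
where $dz^{(i)}$ is the generator attached to $\psi_i$. The charts and
lifts may be chosen differently at each place.

\medskip\noindent\emph{Step 2: The places above $S_0$.}
Choose $\rho$ as in Lemma~\ref{lem:small} for both $f$ and $\pi$. Take
the chart from Lemma~\ref{lem:chart} and precompose it with
$z\mapsto\rho^{j+s+1}z$. By Proposition~\ref{prop:local}, we can arrange
that
\[
  \osc\Xi_i\le1,\qquad \osc\Phi_i\le C\delta^{-j}\mu_n,\qquad
  \log\|dz^{(i)}\|_v\le C\log T.
\]
Since $b_n\mu_n\le2T\le2\delta^j$, each monomial satisfies
\[
  \log\bigl|\sigma_l(\Xi_i,\Phi_i)\bigr|_v
  \le2m+Cb_nm\,\delta^{-j}\mu_n\le Cm\quad\text{on $\DD$.}
\]
By Cauchy's inequality, the entries of $\mathsf M$ are at most $e^{Cm}$.
Using $m\le k$ and $Nw\le Rk$, we obtain from~\eqref{eqn:norm} that
\begin{equation}\label{eqn:bad}
  \log\|\Theta\|_v\le R\log R+CRk\log T.
\end{equation}
The constant is uniform, since only finitely many places of $K$ lie above
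$S_0$.

\medskip\noindent\emph{Step 3: The places outside $S_0$.}
Let $\Ocal_v$ be the ring of integers of $F_v$. The completion of the
smooth model of $Y$ along the section $y_i$ has coordinate ring
$\Ocal_v[[z_1,\dots,z_g]]$. This gives a chart $\psi_i$ with
$\|dz^{(i)}\|_v=1$. Both $\psi_i$ and $f^n\circ\pi\circ\psi_i$ are points
of projective space over this local ring, so they have lifts with
coefficients in $\Ocal_v$ and with one coordinate a unit. Then
$\mathsf M$ has integral entries, and
\begin{equation}\label{eqn:good}
  \log\|\Theta\|_v\le0.
\end{equation}

\medskip\noindent\emph{Step 4: The places above $p$.}
Here we improve~\eqref{eqn:good}. Let $\varpi$ be a uniformizer of $L$,
let $\nu$ be the number of points of $\PP^{M'}$ over the residue field of
$L$, and put
\[
  q=\bigl\lfloor(N/2\nu)^{1/g}\bigr\rfloor.
\]
If $v\mid p$, then $F_v\subset L$, so the points $y_i$ fall into at most
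$\nu$ classes according to their reductions.

Consider a class with $N'$ points. Take the chart $\psi$ and the lifts
$\Xi,\Phi$ of Step~3 at one of them. Every point of the class has the
form $y_i=\psi(\zeta_i)$ with $\|\zeta_i\|\le|\varpi|$. At $y_i$ we use
the translates of $\psi$, $\Xi$ and $\Phi$ by $\zeta_i$. The translated
lifts still have norm $1$, and $\|dz^{(i)}\|_v=1$. Write
$\sigma_l(\Xi,\Phi)=\sum_{\alpha'}e_{\alpha',l}\,z^{\alpha'}$, where
$|e_{\alpha',l}|\le1$. The entry of $\mathsf M$ in row $(i,\alpha)$ and
column $l$ is then
\[
  \sum_{\alpha'\ge\alpha}
  \binom{\alpha'}{\alpha}\zeta_i^{\alpha'-\alpha}\,e_{\alpha',l},
  \qquad\text{with}\quad
  \left|\binom{\alpha'}{\alpha}\zeta_i^{\alpha'-\alpha}\right|
  \le|\varpi|^{|\alpha'|-|\alpha|}.
\]
By the Cauchy--Binet formula, each maximal minor of the $N'r$ rows
belonging to the class is a convergent sum indexed by sets $I$ of $N'r$
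distinct multi-indices. The term indexed by $I$ has absolute value at
most
\[
  |\varpi|^{\sum_{\alpha'\in I}|\alpha'|\,-\,kN'r}.
\]
Division with remainder by $q$ in each coordinate shows that at most
$q^gr$ multi-indices satisfy $|\alpha'|<qk$. Hence the exponent is at
least
\[
  qk(N'r-q^gr)-kN'r.
\]

Now take the Laplace expansion of $\det\mathsf M$ along the groups of
rows given by the classes. The exponents add up to at least
\[
  qk(R-\nu q^gr)-kR\ge(q/2-1)kR,
\]
because $\nu q^g\le N/2$. Therefore
\begin{equation}\label{eqn:gain}
  \log\|\Theta\|_v\le-(q/2-1)\,kR\,\log|\varpi|^{-1}.
\end{equation}

\medskip\noindent\emph{Step 5: Conclusion.}
The weights $n_v$ above each place of $\QQ$ add up to $1$. Insert
\eqref{eqn:bad}, \eqref{eqn:good} and~\eqref{eqn:gain}
into~\eqref{eqn:product}, divide by $kR$, and let $m\to\infty$. Since
$w/(kr)\to1/(g+1)$ and $(\log R)/k\to0$, we find that
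\begin{multline*}
  \frac1N\sum_{i=1}^N\left(
   \frac{2h_A(y_i)+b_nh\bigl(f^n(\pi(y_i))\bigr)}{t}
   +\frac{h_\omega(y_i)}{g+1}\right)\\
  \ge(q/2-1)\log|\varpi|^{-1}-C\log T.
\end{multline*}
The right-hand side does not depend on $n$, and it is at least
$cN^{1/g}-C\log T$ after enlarging $C$. Finally let $n\to\infty$ in
$\Ncal$, using $\limsup b_nh(f^n(x))\le T\hhat_f(x)$. This completes the
proof of Theorem~\ref{thm:inequality}.
\end{proof}

\section{An application to points of small canonical height}
\label{sec:proofs}

We first prove Theorem~\ref{thm:main} on a smooth variety mapping to $X$.
We keep the notation of Section~\ref{sec:inequality}, and ``null'' now
refers to $\pi^*D$. By Proposition~\ref{prop:D},
Theorem~\ref{thm:seshadri} applies to this class. Let $\kappa_0$ be the
exponent that it provides.

\begin{proposition}\label{prop:smooth}
Let $\kappa_1=g\kappa_0(\kappa_0+1)+1$, and let $p$ and $L$ be as in
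Theorem~$\ref{thm:inequality}$. For all large $B$, the set
\[
  \Sigma=\bigl\{y\in Y(\QQ^L):h_A(y)\le B,\
    \hhat_f(\pi(y))\le B^{-\kappa_1}\bigr\}
\]
lies in a null closed set of degree at most $B^{\kappa_1}$ with $O(B^g)$
connected components.
\end{proposition}

\begin{proof}
Let $C_1$ be a large constant, and put
\[
  N=\lceil(C_1B)^g\rceil,\qquad T=(2N)^{\kappa_0}.
\]
Say that two points of $Y$ are \emph{linked} if they lie on a common
irreducible null subvariety of degree at most $T$.

We claim that $\Sigma$ has no subset $S$ of $N$ pairwise unlinked points.
Suppose that it does, and let $W$ be given by Theorem~\ref{thm:seshadri}
for $S$ and $t=1$. Each irreducible component of $W$ is null of degree at
most $T$, so it contains at most one point of $S$. Hence a curve
$\Gamma\subset W$ contains at most one point of $S$, and
\[
  \sum_{y\in S}\mult_y\Gamma\le A\cdot\Gamma.
\]
Thus \eqref{eqn:seshadri} holds with $t=1$ for all curves, whether or not
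they lie in $W$. Since $h_\omega\le C(h_A+1)$,
Theorem~\ref{thm:inequality} gives
\[
  cC_1B\le CB+TB^{-\kappa_1}+C\log T,
\]
with $c$ and $C$ independent of $C_1$ and $B$. Fix $C_1>(C+1)/c$. Then
$T=O(B^{g\kappa_0})$, so the last two terms are $o(B)$, and the
inequality fails for large $B$. This proves the claim.

We may assume that $\Sigma$ is nonempty. Let $S$ now be a maximal set of
pairwise unlinked points in $\Sigma$. Then $\#S<N$, and every point of
$\Sigma$ is linked to a point of $S$. Apply Theorem~\ref{thm:seshadri} to
$S$ with $t=T+1$. We obtain a null closed set $W'\supset S$ such that,
for large $B$,
\[
  \deg W'\le\bigl(2N(T+1)\bigr)^{\kappa_0}\le B^{\kappa_1}.
\]

Let $Z$ be an irreducible null subvariety of degree at most $T$ through a
point $y\in S$, and suppose that $Z\not\subset W'$. Cut $Z$ repeatedly by
general hyperplanes through $y$, each time keeping a component through
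$y$. This produces a curve $\Gamma\subset Z$ with $y\in\Gamma$,
$\Gamma\not\subset W'$ and $\deg\Gamma\le T$. As $\pi^*D\cdot\Gamma=0$,
Theorem~\ref{thm:seshadri} gives $T+1\le A\cdot\Gamma\le T$, a
contradiction. So $Z\subset W'$.

It follows that every point of $\Sigma$ lies on an irreducible component
of $W'$ that meets $S$. The union of these components has fewer than $N$
connected components, and it is the required set.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Write $X$ as a finite union of smooth irreducible locally closed subsets
$U$. Those of dimension zero are slow points. For each of the others,
resolution of singularities gives a smooth projective variety $Y$ and a
morphism $\pi:Y\to X$ that maps a dense open subset of $Y$ isomorphically
onto $U$. No compatibility with $f$ is needed. Choose $K$ and $S_0$ to
serve for all of these finitely many varieties. Let $p\notin S_0$, and
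enlarge $L$ so that $K\subset\QQ^L$.

A point $x\in U(\QQ^L)$ lifts to a point $y\in Y(\QQ^L)$. Since the lift
is given by a morphism on $U$, we have $h_A(y)\le C_0B$ whenever
$h(x)\le B$ and $B\ge1$. Take $\kappa$ larger than each of the exponents
$\kappa_1$. For large $B$ we have $B^{-\kappa}\le(C_0B)^{-\kappa_1}$. So
by Proposition~\ref{prop:smooth}, the points of $U$ under consideration
lie in $\pi(W')$, where $W'$ is null, has degree at most
$(C_0B)^{\kappa_1}$, and has $O(B^d)$ connected components.

Every curve in $\pi(W')$ is the image of a curve in $W'$, so $\pi(W')$ is
slow by Proposition~\ref{prop:D}(c). It has no more connected components
than $W'$. If $Z$ is a component of $W'$ and $i=\dim\pi(Z)$, then
\[
  \deg\pi(Z)\le(\pi^*H)^i\cdot A^{\dim Z-i}\cdot Z\le C\deg Z.
\]
Taking the union over all $U$, we get a slow closed set with $O(B^d)$
connected components, whose degree is at most $B^\kappa$ for large $B$.
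\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:main}$]
(a)\enspace Choose an admissible $p$, and choose $L$ so that $\QQ^L$
contains all number fields of degree at most $e$. Let $W$ be the closed
set from Theorem~\ref{thm:main}. A subvariety of degree $\Delta$ is cut
out set-theoretically by forms of degree $\Delta$. Since $W\ne X$, it
follows that $W$ lies on a hypersurface of degree at most $B^\kappa$ not
containing $X$. A point of $W$ that lies on no slow curve is a connected
component of $W$, so there are $O(B^d)$ such points.

(b)\enspace Increase $B$ if necessary, and take $\epsilon=B^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:canonical}$]
Take $Y=X$, $A=H$ and $\pi$ the identity, and enlarge $L$ as before. Let
$S$ be any set of $N\ge1$ points satisfying the conditions of the
theorem. Apply Theorem~\ref{thm:seshadri} with $t=\lceil B\rceil$, so
that $T=(2Nt)^{\kappa_0}$. The curves in $W$ are slow, and therefore do
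not meet $S$. Hence \eqref{eqn:seshadri} holds for every curve, and
Theorem~\ref{thm:inequality} gives
\[
  cN^{1/d}\le2+\frac{B'+O(1)}{d+1}+C\kappa_0\log(2Nt).
\]
Since $\log N=o(N^{1/d})$, we conclude that $N^{1/d}=O(B'+\log B)$.
\end{proof}

\section{An example on an abelian surface}\label{sec:example}

In this section we show that the threshold in Theorem~\ref{thm:main} must
decay like a power of $B$. Let $E/\QQ$ be an elliptic curve, embed
$X=E^2$ using the plane cubic and Segre embeddings, and consider the
automorphism
\[
  f(x,y)=(2x+y,\,x+y).
\]
Normalize the N\'eron--Tate norm on $E(\Qbar)\otimes\RR$ so that
$h(x,y)=|x|^2+|y|^2+O(1)$. Let $(a,b)$ be a unit eigenvector of the
matrix of $f$ for the eigenvalue $\lambda=(3+\sqrt5)/2$. Then
$\delta=\lambda^2$ and $\ell=0$, and for all $n\in\ZZ$,
\[
  h\bigl(f^n(x,y)\bigr)=\delta^n|ax+by|^2+\delta^{-n}|bx-ay|^2+O(1).
\]
In particular $\hhat_f(x,y)=|ax+by|^2$.

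The class $D$ is represented by a positive multiple of
$i\eta\wedge\bar\eta$, where $\eta=a\,dz_1+b\,dz_2$. Thus $D^2=0$. A slow
curve would be a translate of an elliptic curve tangent to the line
$az_1+bz_2=0$. This line contains no nonzero period, because $a/b$ is
real and irrational. So there are no slow curves, and
Theorem~\ref{thm:main} says that only $O(B^2)$ points of $X(\QQ^L)$
satisfy $h\le B$ and $\hhat_f\le B^{-\kappa}$.

Now fix $0<\epsilon<1/2$, and let $K$ be a number field for which $E(K)$
has rank $\varrho>2/\epsilon$. There are $\gg B^{\epsilon\varrho}$ points
of $X(K)$ with $|x|^2+|y|^2\le B^\epsilon$. Let $n$ be the largest
integer with $\delta^nB^\epsilon\le B/2$. For large $B$, the images of
these points under $f^{-n}$ satisfy
\[
  h\le B\qquad\text{and}\qquad
  \hhat_f\le\delta^{-n}B^\epsilon\le2\delta B^{2\epsilon-1}.
\]
Since $\epsilon\varrho>2$ and $\epsilon$ is arbitrary, the bound on the
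number of components in Theorem~\ref{thm:main} fails if the threshold is
replaced by $B^{-\kappa'}$ with $\kappa'<1$.

Finally, suppose that $x$ and $y$ are nontorsion. The backward orbit of
$(x,y)$ is infinite and $\hhat_f$ tends to $0$ along it. Each of its
tails is Zariski dense, since otherwise there would be a periodic curve,
and such a curve would be slow. This shows that the condition $h(x)\le B$
is needed in Corollary~\ref{cor:main}(b).

\end{document}
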